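\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\PCF}{\textsc{Pcf}}
\newcommand{\PCFDP}{\textsc{Pcf}$_{\textsc{dp}}$}
\newcommand{\Q}[1]{\langle #1\rangle}
\newcommand{\UNQ}[3]{\mathtt{let}\ \Q{#1}=#2\ \mathtt{in}\ #3}
\newcommand{\IF}[3]{\mathtt{if}\ #1\ \mathtt{then}\ #2\ \mathtt{else}\ #3}
\newcommand{\J}[4]{\{#1\}\;#2:_{#3}\{#4\}}
\newcommand{\EV}[4]{#1\bullet #2=#3\{#4\}}
\newcommand{\QEV}[3]{#1=\Q{#2}\{#3\}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\fv}{\mathsf{fv}}
\newcommand{\link}{\mathsf{link}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\true}{\mathsf{t}}
\newcommand{\false}{\mathsf{f}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
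\newcommand{\conv}{{\Downarrow}}
\newcommand{\hole}{\diamond}
\newcommand{\tcap}{\vdash^{\mathsf{tcap}}}
\newcommand{\RULE}[3]{\dfrac{#1}{#2}\;\textsc{\scriptsize #3}}
\newcommand{\PARA}[1]{\medskip\noindent\textbf{\emph{#1}.}}

\begin{document}

\title[A short completeness proof for a logic of meta-programs]
{A Short Completeness Proof for a Program Logic for Run-Time Meta-Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berger and Tratt showed that their Hoare logic for a call-by-value
language with quasi-quotes is descriptively, observationally and
relatively complete. This paper gives a short, self-contained proof of
all three statements. The characteristic formulae of operators,
applications, conditionals and unquotes are shown to be instances of
one sequencing construction, which is verified once. The required
properties of the contextual precongruence all come from one
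replacement lemma, proved by counting reduction steps.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A generative meta-program builds code as data, and may later
run it. A logic for such programs must describe code that has not run
yet, and that may diverge if it does. Berger and Tratt~\cite{BT} gave
a logic of this kind for \PCFDP, an extension of call-by-value \PCF\
by the staging constructs of Davies and Pfenning~\cite{DP}. Their main
theorem has three parts. A pair of formulae computed from the text of
a program characterises that program. Two programs satisfy the same
specifications exactly when they are contextually congruent. Finally,
every valid specification with an upward-closed postcondition is
derivable, relative to an oracle in the sense of Cook~\cite{Cook}.

\PARA{The existing proof}
The only proof of this theorem known to us is the original one, which
adapts the method of Honda, Berger and Yoshida~\cite{HBY}. It verifies
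three semantic conditions separately for each program construct. For
unquoting, each of the three verifications splits into further cases.
The proof also draws on the soundness theorem for the logic, and on
twelve operational facts, most of whose proofs are left to the reader.

\PARA{Contributions}
We prove the same theorem, for the same rules and the same
characteristic formulae, without assuming any result of~\cite{BT} or
\cite{HBY}. Three changes make the proof short.
\begin{itemize}
\item We use an invariant in which the postcondition bounds the
  program from below \emph{whether or not the precondition holds}. The
  case distinctions on the precondition then disappear from the proof
  of minimality.
\item Operators, applications, conditionals and unquotes all evaluate
  some arguments and then take a step. We show that their formulae
  factor in the same way. One lemma (Lemma~\ref{lem:seq}) deals with
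  the evaluation of arguments, and what remains is a single reduction
  step. The same factorisation shows that the formulae are derivable.
\item One replacement lemma (Lemma~\ref{lem:repl}) supplies the
  operational theory. It gives extensionality and fixed-point
  induction in a single statement, so that abstraction and recursion
  become one case, and no finite approximants are needed.
\end{itemize}
The definitions in Sections~\ref{sec:lang} and~\ref{sec:logic}, and
the statement of Theorem~\ref{thm:main}, are those of~\cite{BT} in
condensed notation. The origins of the proof techniques are discussed
in Section~\ref{sec:concl}.

\section{\PCFDP}\label{sec:lang}

\noindent This section recalls the language and proves what we need
about its contextual precongruence.

\subsection{Syntax and types}
Types, values and programs are as follows.
\begin{align*}
\alpha &::= \mathsf{Unit}\mid\mathsf{Bool}\mid\mathsf{Int}\mid
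  \alpha\to\beta\mid\Q{\alpha}\\
V &::= c\mid x\mid\lambda x.M\mid\mu g.\lambda x.M\mid\Q{M}\\
M &::= V\mid\op(\tilde M)\mid MN\mid\IF{M}{N}{N'}\mid\UNQ{x}{M}{N}
\end{align*}
The constants $c$ are $()$, the booleans $\true,\false$ and the
integers. Operators are total functions of one or more arguments on
the three base types.\footnote{The operator rules of~\cite{BT} also
presuppose totality. It is remarked there that a partial operator
would call for an additional precondition.}
In a typing judgement $\Gamma;\Delta\vdash M:\alpha$, the variables of
$\Delta$ are called \emph{modal}. Variables of both kinds may be used
as programs, and $\lambda$ and $\mu$ bind non-modal variables. The
typing rules are those of \PCF\ together with
\[
\frac{\epsilon;\Delta\vdash M:\alpha}{\Gamma;\Delta\vdash\Q{M}:\Q{\alpha}}
\qquad\qquad
\frac{\Gamma;\Delta\vdash M:\Q{\alpha}\qquad\Gamma;\Delta,x:\alpha\vdash N:\beta}
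     {\Gamma;\Delta\vdash\UNQ{x}{M}{N}:\beta}.
\]
Everything below is assumed to be well-typed, and bound variables are
renamed as needed. From now on $P,Q,R$ are closed programs and
$F,G,U,V,W,Z$ are closed values.

Closed programs reduce by evaluating operators on constants, by
selecting the branch of a conditional on $\true$ or $\false$, and by
\[
FU\to M[F/g][U/x],\qquad\qquad \UNQ{x}{\Q{P}}{N}\to N[P/x].
\]
Here $F$ is $\mu g.\lambda x.M$ or $\lambda x.M$. In the second case
we take $g$ to be a variable not occurring in $M$, and we keep this
convention throughout. Reduction takes place in the contexts
\[
\E::=[\cdot]\mid\E M\mid V\E\mid\op(\tilde V,\E,\tilde M)\mid
\IF{\E}{M}{N}\mid\UNQ{x}{\E}{M}.
\]
As usual, reduction is deterministic and preserves types, and every
closed program is a value or reduces. We write $P\conv V$ if
$P\to^*V$, and $P\conv$ if there is such a $V$. Otherwise $P$
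\emph{diverges}.

A \emph{model} $\eta$ of type $\Gamma;\Delta$ maps the variables to
closed programs of their declared types, and the non-modal variables
to values. We write $M\eta$ for the result of substituting $\eta$ into
$M$, and $\eta\cdot x{:}P$ for an extension of $\eta$. Every type has
closed values, so we can and do add or drop irrelevant variables
silently.

\PARA{Contextual precongruence}
Let $\Gamma;\Delta\vdash M,N:\alpha$. Then $M\lesssim N$ means that
$\C[M]\conv$ implies $\C[N]\conv$, for every context $\C$ that closes
both to programs of type $\mathsf{Unit}$ and binds their free
variables as declared in $\Gamma;\Delta$. We write $\simeq$ for
${\lesssim}\cap{\gtrsim}$. On closed programs, the definition shows
directly that $\lesssim$ is a preorder and that $P\lesssim Q$ and
$P\conv$ imply $Q\conv$. It also shows, one occurrence at a time, that
replacing closed subprograms by larger ones gives a larger program. We
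refer to these facts as \emph{monotonicity}.

\subsection{Basic lemmas}

\begin{lem}[replacement]\label{lem:repl}\
\begin{enumerate}
\item If $P\conv V$ implies $Q\conv V$ for all $V$, then $P\lesssim Q$.
\item Let $F$ be $\mu g.\lambda x.M$ or $\lambda x.M$. If
  $M[G/g][U/x]\lesssim GU$ for all $U$, then $F\lesssim G$.
\end{enumerate}
\end{lem}

\begin{proof}
A \emph{template} $K$ is a closed program that may contain a new
constant $\hole$, of the type of the two programs being compared.
Write $K_R$ for the result of replacing every $\hole$ by $R$, and
likewise $\E_R$. Since $R$ is closed, this commutes with substitution.
Contexts for closed programs are templates with one $\hole$.

(1) Regard $\hole$ as a non-value. We show that $K_P\conv$ implies
$K_Q\conv$, by induction on the number of steps taken by $K_P$ and,
secondarily, on the number of occurrences of $\hole$ in $K$. By the
usual progress argument, $K$ is a value, or reduces to a template
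$K'$, or has the form $\E[\hole]$. If $K$ is a value, so is $K_Q$. If
$K\to K'$, then $K_P\to K'_P$ and $K_Q\to K'_Q$, and the induction
hypothesis applies. If $K=\E[\hole]$, then $\E_P[P]$ converges, so
$P\conv V$ for some $V$, and hence $Q\conv V$. The template $K'=\E[V]$
has fewer occurrences of $\hole$, and $K_P\to^*K'_P$ and
$K_Q\to^*K'_Q$. The induction hypothesis applies again.

(2) Regard $\hole$ as a value. We show that $K_F\conv$ implies
$K_G\conv$, by induction on the number of steps taken by $K_F$. If $K$
is a value or reduces, argue as in (1). As $\hole$ has function type,
the only other possibility is $K=\E[\hole\,L]$ for a value template
$L$. Put $K'=\E[M[\hole/g][L/x]]$. Then $K_F\to K'_F$, so $K'_G\conv$
by induction. Hence $K_G\conv$, because
\[
K'_G=\E_G[M[G/g][L_G/x]]\lesssim\E_G[G\,L_G]=K_G.\qedhere
\]
\end{proof}

\noindent Part (1) has three consequences, which we use freely:
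\begin{equation}\label{eq:basic}
P\to^*Q\ \Rightarrow\ P\simeq Q,\qquad
P\text{ diverges}\ \Rightarrow\ P\lesssim Q,\qquad
\Q{P}\lesssim\Q{Q}\ \Leftrightarrow\ P\lesssim Q.
\end{equation}
The first two are special cases. The third follows from the first by
monotonicity in the contexts $\UNQ{x}{[\cdot]}{x}$ and $\Q{[\cdot]}$.

\begin{lem}\label{lem:open}
$M\lesssim N$ if and only if $M\eta\lesssim N\eta$ for all models $\eta$.
\end{lem}

\begin{proof}
Given $\eta$, form a context $\C$ by nesting
$(\lambda x.[\cdot])\,\eta(x)$ for each non-modal $x$ and
$\UNQ{y}{\Q{\eta(y)}}{[\cdot]}$ for each modal $y$. Then
$\C[M]\to^*M\eta$ and $\C[N]\to^*N\eta$. So $M\lesssim N$ gives
$M\eta\simeq\C[M]\lesssim\C[N]\simeq N\eta$.

Conversely, it suffices to show that the condition on the right is
preserved when $M$ and $N$ are placed under one program constructor,
for then it holds of $\C[M]$ and $\C[N]$ for every closing $\C$. If
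the constructor binds no variable in the hole, this is monotonicity.
For $\UNQ{x}{L}{[\cdot]}$, either $L\eta$ diverges and so do both
closures, or $L\eta\conv\Q{P}$ and they reduce to
$M(\eta\cdot x{:}P)\lesssim N(\eta\cdot x{:}P)$. For
$\mu g.\lambda x.[\cdot]$ and $\lambda x.[\cdot]$, let $G$ be the
closure of the function with body $N$. Then
$M(\eta\cdot g{:}G\cdot x{:}U)\lesssim N(\eta\cdot g{:}G\cdot x{:}U)\simeq GU$
for all $U$, and Lemma~\ref{lem:repl}(2) applies.
\end{proof}

\section{The logic}\label{sec:logic}

\noindent This section recalls the assertion language, with the modal
quantifier of~\cite[Section~5]{BT}, and the proof rules that we use.

\subsection{Formulae and satisfaction}
Expressions are $e::=c\mid x\mid\op(\tilde e)$, and formulae are
\[
A::=e=e'\mid\neg A\mid A\wedge B\mid\forall x.A\mid\forall x^{\square}.A
\mid\EV{u}{e}{m}{A}\mid\QEV{u}{m}{A}.
\]
The last two forms bind $m$ in $A$. The variables bound by
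$\forall x^\square$ and by $\QEV{u}{m}{A}$ are modal. Truth $\TT$,
implication $\supset$, disjunction and the existential quantifiers are
defined classically. Satisfaction is classical for $\neg$ and
$\wedge$, and otherwise:
\begin{itemize}
\item $\eta\models e=e'$ iff $e\eta\simeq e'\eta$.
\item $\eta\models\forall x.A$ iff $\eta\cdot x{:}V\models A$ for all
  closed values $V$.
\item $\eta\models\forall x^\square.A$ iff $\eta\cdot x{:}P\models A$
  for all closed programs $P$.
\item $\eta\models\EV{u}{e}{m}{A}$ iff $\eta(u)\,(e\eta)\conv V$ and
  $\eta\cdot m{:}V\models A$, for some $V$.
\item $\eta\models\QEV{u}{m}{A}$ iff $\eta(u)\conv\Q{P}$, $P\conv V$ and
  $\eta\cdot m{:}V\models A$, for some $P$ and $V$.
\end{itemize}
These clauses do not depend on which free variables are modal. A
formula is \emph{valid} if it holds in all models. With $y$ fresh, we
abbreviate $\exists y.\,x=y$ to $x\conv$, and $\EV{u}{e}{y}{\TT}$ to
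$u\bullet e\conv$, and we put
\[
\link(m,x)\ =\ \bigl(\QEV{m}{y}{\TT}\ \supset\ \QEV{m}{y}{y=x}\bigr).
\]
In~\cite{BT} this last formula is written $m=\Q{\cdot}\supset m=\Q{x}$.

\begin{lem}\label{lem:inv}
If $\eta(x)\simeq\eta'(x)$ for all $x\in\fv(A)$, then $\eta\models A$
iff $\eta'\models A$. If $e\eta\conv V$, then $\eta\models A[e/x]$ iff
$\eta\cdot x{:}V\models A$.
\end{lem}

\begin{proof}
The first claim is an induction on $A$. Equations are handled by
monotonicity. For the two evaluation predicates, \eqref{eq:basic}
shows that congruent programs converge together and to congruent
values, and that congruent quasi-quotes have congruent contents. The
other cases are immediate. For the second claim, substituting $e$ for
$x$ amounts to interpreting $x$ by $e\eta$, and $e\eta\simeq V$.
\end{proof}

\subsection{Judgements and rules}
In a judgement $\J{A}{M}{u}{B}$, the \emph{anchor} $u$ is a fresh
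non-modal variable with scope $B$. The judgement holds in $\eta$ if
$\eta\models A$ implies that $M\eta\conv V$ and
$\eta\cdot u{:}V\models B$ for some $V$. We write
$\models\J{A}{M}{u}{B}$ if it holds in all models. A formula $B$ is
\emph{upward-closed at $u$} if $\eta\cdot u{:}V\models B$ and
$V\lesssim W$ always imply $\eta\cdot u{:}W\models B$.

We write $\vdash\J{A}{M}{u}{B}$ for derivability by the rules in
Figure~\ref{fig:rules}. These are rules of~\cite{BT}, where
[\textsc{Op}] is displayed for addition. That paper has further
structural rules, which we do not need. As in its proof of relative
completeness, the side condition of Kleymann's consequence rule
[\textsc{Conseq-Kl}]~\cite{Kley} is discharged by an oracle for
validity.

\begin{figure}[t]
\small
\begin{gather*}
\RULE{}{\J{A[x/u]\wedge x\conv}{x}{u}{A}}{Var}\qquad
\RULE{}{\J{A[c/u]}{c}{u}{A}}{Const}\\[2mm]
\RULE{\J{A\wedge B}{M}{m}{C}\quad x\notin\fv(A)}
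     {\J{A}{\lambda x.M}{u}{\forall x.(B\supset\EV{u}{x}{m}{C})}}{Abs}\qquad
\RULE{\J{A}{\lambda x.M}{u}{B}\quad g\notin\fv(A)}
     {\J{A}{\mu g.\lambda x.M}{u}{B[u/g]}}{Rec}\\[2mm]
\RULE{\J{A}{M}{m}{B}}{\J{\TT}{\Q{M}}{u}{A\supset\QEV{u}{m}{B}}}{Quote}\qquad
\RULE{\J{A}{M}{m}{C}\quad\J{C}{N}{n}{\EV{m}{n}{u}{B}}}{\J{A}{MN}{u}{B}}{App}\\[2mm]
\RULE{\J{C_{i-1}}{M_i}{m_i}{C_i}\ \ (1\le i\le n)\qquad C_n=B[\op(\tilde m)/u]}
     {\J{C_0}{\op(\tilde M)}{u}{B}}{Op}\\[2mm]
\RULE{\J{A}{M}{m}{C}\qquad\J{C[b/m]}{N_b}{u}{B}\ \ (b=\true,\false)}
     {\J{A}{\IF{M}{N_\true}{N_\false}}{u}{B}}{If}\\[2mm]
\RULE{\J{A}{M}{m}{E\wedge(D\supset\QEV{m}{x}{C})}\qquad
      \J{E\wedge(D\supset C)\wedge\link(m,x)}{N}{u}{B}}
     {\J{A}{\UNQ{x}{M}{N}}{u}{B}}{Unquote$^+$}\\[2mm]
\RULE{\J{A_0}{M}{u}{B_0}\qquad A\supset(A_0\wedge(B_0\supset B))\text{ valid}}
     {\J{A}{M}{u}{B}}{Conseq-Kl}
\end{gather*}
\caption{Proof rules. In [\textsc{Unquote}$^+$], $x$ is not free in
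$E$, $D$ or $B$, and $m$ is not free in $C$ or $B$.}\label{fig:rules}
\end{figure}

\section{Completeness}\label{sec:compl}

\noindent This section states the theorem and proves it.

\PARA{Proof strategy}
We first factor the formulae of the four elimination constructs
through a common sequencing construction. We then use this
factorisation twice, to determine what the characteristic formulae
mean (Proposition~\ref{prop:desc}) and to derive them
(Proposition~\ref{prop:der}). Each part of the theorem then takes a
few lines.

\subsection{Characteristic formulae}

\begin{defi}
$(A,B)$ is a \emph{total characteristic assertion pair} (TCAP) of $M$
at $u$ if it has the following properties.
\begin{itemize}
\item (soundness) $\models\J{A}{M}{u}{B}$.
\item (minimal termination) For all $\eta$, $M\eta\conv$ iff
  $\eta\models A$.
\item (closure) If $\J{E}{N}{u}{B}$ holds in $\eta$, $E\supset A$ and
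  $\eta\models E$, then $M\eta\lesssim N\eta$.
\end{itemize}
\end{defi}

\noindent The inference system for TCAPs in~\cite{BT} is
syntax-directed, so it assigns to each typed program one pair, up to
the names of bound variables. Figure~\ref{fig:tcap} presents it as a
recursion on programs. We write $\tcap\J{A}{M}{u}{B}$ if $(A,B)$ is
the pair of $M$ at $u$. By inspection, $\fv(A)\subseteq\fv(M)$ and
$\fv(B)\subseteq\fv(M)\cup\{u\}$.

\begin{figure}[t]
\small
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l@{\qquad}l@{\qquad}l}
\hline
c & A=\TT & B=(c=u)\\
x\text{ non-modal} & A=\TT & B=(x=u)\\
x\text{ modal} & A=x\conv & B=(x=u)\\
\lambda x.M_1 & A=\TT & B=\forall x.(A_1\supset\EV{u}{x}{m_1}{B_1})\\
\mu g.\lambda x.M_1 & A=\TT & B=(\forall x.(A_1\supset\EV{u}{x}{m_1}{B_1}))[u/g]\\
\Q{M_1} & A=\TT & B=(A_1\supset\QEV{u}{m_1}{B_1})\\
\hline
\op(\tilde M) & \multicolumn{2}{@{}l}{A=\bigwedge_iA_i}\\
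 & \multicolumn{2}{@{}l}{B=\exists\tilde m.(u=\op(\tilde m)\wedge\bigwedge_iB_i)}\\[1mm]
M_1M_2 & \multicolumn{2}{@{}l}{A=A_1\wedge A_2\wedge
   \forall m_1m_2.((B_1\wedge B_2)\supset m_1\bullet m_2\conv)}\\
 & \multicolumn{2}{@{}l}{B=\exists m_1m_2.\,\EV{m_1}{m_2}{z}{B_1\wedge B_2\wedge z=u}}\\[1mm]
\IF{M_1}{N_\true}{N_\false} & \multicolumn{2}{@{}l}{A=A_1\wedge\bigwedge_b(B_1[b/m_1]\supset A_b)}\\
 & \multicolumn{2}{@{}l}{B=\bigvee_b(B_1[b/m_1]\wedge B_b)}\\[1mm]
\UNQ{x}{M_1}{N} & \multicolumn{2}{@{}l}{A=A_1\wedge((\forall x^\square.A_N)\vee
   \forall m_1.(B_1\supset\QEV{m_1}{x}{A_N}))}\\
 & \multicolumn{2}{@{}l}{B=\exists m_1x^\square.(\link(m_1,x)\wedge B_1\wedge B_N)}\\
\hline
\end{array}
\]
\caption{The pair $(A,B)$ of a program at $u$. Here $(A_i,B_i)$ is the
pair of $M_i$ at a fresh $m_i$, while $(A_b,B_b)$ and $(A_N,B_N)$ are
the pairs of $N_b$ and $N$ at $u$, for $b\in\{\true,\false\}$.}\label{fig:tcap}
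\end{figure}

\begin{thm}[Berger and Tratt]\label{thm:main}
Let $\Gamma;\Delta\vdash M,N:\alpha$.
\begin{enumerate}
\item \emph{(descriptive completeness)} If $\tcap\J{A}{M}{u}{B}$, then
  $(A,B)$ is a TCAP of $M$ at $u$.
\item \emph{(observational completeness)} $M\simeq N$ holds exactly
  when $\models\J{A}{M}{u}{B}$ and $\models\J{A}{N}{u}{B}$ are
  equivalent for all $A$ and $B$.
\item \emph{(relative completeness)} If $\models\J{A}{M}{u}{B}$ and $B$
  is upward-closed at $u$, then $\vdash\J{A}{M}{u}{B}$.
\end{enumerate}
\end{thm}

\noindent The postcondition of a program may hold of many values. For
instance, that of $\mu g.\lambda x.gx$ holds of every function of its
type. Our invariant says that the result of the program is the least
such value.

\begin{defi}
$(A,B)$ \emph{describes} $M$ at $u$ if, for all $\eta$, $V$ and $W$:
\begin{itemize}
\item[(D1)] $\eta\models A$ iff $M\eta\conv$;
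\item[(D2)] $M\eta\conv V$ implies $\eta\cdot u{:}V\models B$;
\item[(D3)] $\eta\cdot u{:}W\models B$ implies $M\eta\lesssim W$.
\end{itemize}
\end{defi}

\subsection{Sequencing}
Each program in the lower half of Figure~\ref{fig:tcap} has the form
$H[\tilde M]$. It is obtained from one of the four \emph{frames} $H$
below by putting $M_1,\dots,M_n$ for the fresh non-modal variables
$m_1,\dots,m_n$. To each frame we attach a pair $(A',B')$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l@{\qquad}l@{\qquad}l}
H & A' & B'\\ \hline
\op(\tilde m) & \TT & u=\op(\tilde m)\\
m_1m_2 & m_1\bullet m_2\conv & \EV{m_1}{m_2}{z}{z=u}\\
\IF{m_1}{N_\true}{N_\false} & \bigwedge_b(m_1=b\supset A_b) & \bigvee_b(m_1=b\wedge B_b)\\
\UNQ{x}{m_1}{N} & (\forall x^\square.A_N)\vee\QEV{m_1}{x}{A_N}
  & \exists x^\square.(\link(m_1,x)\wedge B_N)
\end{array}
\]
In all four cases, the formulae $A$ and $B$ of Figure~\ref{fig:tcap}
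hold in the same models as
\begin{equation}\label{eq:seq}
\textstyle
\bigwedge_iA_i\wedge\forall\tilde m.\bigl(\bigwedge_iB_i\supset A'\bigr)
\qquad\text{and}\qquad
\exists\tilde m.\bigl(\bigwedge_iB_i\wedge B'\bigr),
\end{equation}
respectively. For operators this is evident. For applications, move
$B_1\wedge B_2$ out of the scope of $z$, which it does not contain.
For conditionals, expand the quantifiers over the two values of $m_1$.
For unquotes, move the quantifiers, using $m_1\notin\fv(A_N)$ and
$x\notin\fv(B_1)$.

\begin{lem}[sequencing]\label{lem:seq}
If each $(A_i,B_i)$ describes $M_i$ at $m_i$, and $(A',B')$ describes
$H$ at $u$, then the pair \eqref{eq:seq} describes $H[\tilde M]$ at $u$.
\end{lem}

\begin{proof}
Fix $\eta$, and put $P=H[\tilde M]\eta$ and
$P_{\tilde W}=H(\eta\cdot\tilde m{:}\tilde W)$. Call $\tilde W$ a
\emph{solution} if $\eta\cdot\tilde m{:}\tilde W\models\bigwedge_iB_i$.
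By (D3) for the $M_i$ and monotonicity,
\begin{equation}\label{eq:below}
P\lesssim P_{\tilde W}\quad\text{for every solution }\tilde W.
\end{equation}
If some $M_i\eta$ diverges, so does $P$. Otherwise the values
$\tilde V$ of the $M_i\eta$ form a solution by (D2), and
$P\to^*P_{\tilde V}$.

By (D1) for the $M_i$ and $H$, the first formula of \eqref{eq:seq}
says that all $M_i\eta$ converge and that $P_{\tilde W}\conv$ for
every solution $\tilde W$. This implies $P\conv$, by taking
$\tilde W=\tilde V$, and it follows from $P\conv$ by \eqref{eq:below}.
So (D1) holds. If $P\conv Z$, then $P_{\tilde V}\conv Z$, so
$\tilde V$ witnesses the second formula at $u{:}Z$. This is (D2).
Finally, if $\tilde W$ witnesses the second formula at $u{:}Z$, then
$P\lesssim P_{\tilde W}\lesssim Z$ by \eqref{eq:below} and (D3) for
$H$. This is (D3).
\end{proof}

\subsection{Meaning and derivability of the pairs}

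\begin{prop}\label{prop:desc}
If $\tcap\J{A}{M}{u}{B}$, then $(A,B)$ describes $M$ at $u$.
\end{prop}

\begin{proof}
We use induction on $M$. For the elimination constructs,
Lemma~\ref{lem:seq} leaves only the task of showing that $(A',B')$
describes $H$. Fix a model $\eta$.

\smallskip\noindent\emph{Constants, variables, and the frames
$\op(\tilde m)$ and $m_1m_2$.} By the satisfaction clauses and
\eqref{eq:basic}, the precondition says that the closure of the
program converges, and the postcondition says that it is congruent to
the value of $u$. This gives (D1)--(D3).

\smallskip\noindent\emph{Functions.} Let $M$ be $\mu g.\lambda x.M_1$
or $\lambda x.M_1$. Then $F=M\eta$ is a value, which gives (D1). Put
$\eta_{G,U}=\eta\cdot g{:}G\cdot x{:}U$. By (D1) for $M_1$, the
statement $\eta\cdot u{:}G\models B$ means that
\[
\text{for all $U$, if $M_1\eta_{G,U}\conv$, then $GU\conv Z$ for some $Z$ with
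$\eta_{G,U}\cdot m_1{:}Z\models B_1$.}
\]
This holds for $G=F$, by $FU\to M_1\eta_{F,U}$ and (D2) for $M_1$. If
it holds for some $G$, then for each $U$ either $M_1\eta_{G,U}$
diverges, or $M_1\eta_{G,U}\lesssim Z\simeq GU$ by (D3) for $M_1$. In
both cases $M_1\eta_{G,U}\lesssim GU$, so $F\lesssim G$ by
Lemma~\ref{lem:repl}(2).

\smallskip\noindent\emph{Quasi-quotes.} Again $M\eta=\Q{M_1\eta}$ is a
value. The statement $\eta\cdot u{:}\Q{Q}\models B$ means that if
$M_1\eta\conv$, then $Q\conv Z$ for some $Z$ with
$\eta\cdot m_1{:}Z\models B_1$. This holds for $Q=M_1\eta$ by (D2) for
$M_1$. If it holds for some $Q$, then $M_1\eta$ diverges or
$M_1\eta\lesssim Z\simeq Q$. In both cases $\Q{M_1\eta}\lesssim\Q{Q}$.

\smallskip\noindent\emph{The conditional frame.} Let $\eta(m_1)=b$.
Then $H\eta\to N_b\eta$. Since $\true\not\simeq\false$, the formulae
$A'$ and $B'$ say the same as $A_b$ and $B_b$, and the induction
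hypothesis applies.

\smallskip\noindent\emph{The unquote frame.} Let $\eta(m_1)=\Q{Q}$ and
put $N_R=N(\eta\cdot x{:}R)$, which is monotone in $R$. Then
$H\eta\to N_Q$. By (D1) for $N$, the formula $A'$ says that
\[
\text{$N_R\conv$ for all $R$,\quad or\quad $Q\conv Z$ and $N_Z\conv$ for some $Z$.}
\]
Either alternative gives $N_Q\conv$, the second because $Z\simeq Q$.
Conversely, $N_Q\conv$ gives the first alternative if $Q$ diverges, as
$Q$ is then below every $R$, and it gives the second if $Q$ converges.
This is (D1). Next, $\link(m_1,x)$ holds at $x{:}R$ iff $Q$ diverges
or $Q\simeq R$. So it holds for $R=Q$, and (D2) follows from (D2) for
$N$. It holds only if $Q\lesssim R$, so any witness $R$ for $B'$ at
$u{:}W$ gives $H\eta\simeq N_Q\lesssim N_R\lesssim W$ by (D3) for $N$.
\end{proof}

\begin{prop}\label{prop:der}
If $\tcap\J{A}{M}{u}{B}$, then $\vdash\J{A}{M}{u}{B}$.
\end{prop}

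\begin{proof}
We use induction on $M$. Rule [\textsc{Conseq-Kl}] lets us
\emph{adapt} a derived judgement with pair $(A_0,B_0)$ to any pair
$(C,D)$ for which $C\supset A_0$ and $(C\wedge B_0)\supset D$ are
valid.

For the upper half of Figure~\ref{fig:tcap}, apply the rule for the
construct. Rules [\textsc{Const}] and [\textsc{Var}] give the
preconditions $c=c$ and $x=x\wedge x\conv$, which follow from $A$. For
[\textsc{Abs}], first adapt $A_1$ to $\TT\wedge A_1$. Recursion is
[\textsc{Abs}] followed by [\textsc{Rec}], and [\textsc{Quote}]
applies as it stands.

Now let $M=H[\tilde M]$, and put
$C_i=A\wedge B_1\wedge\dots\wedge B_i$, so that $C_0=A$. Adapting the
induction hypotheses gives $\vdash\J{C_{i-1}}{M_i}{m_i}{C_i}$ for
$1\le i\le n$. By \eqref{eq:seq}, the formulae
\begin{equation}\label{eq:valid}
C_n\supset A'\qquad\text{and}\qquad(C_n\wedge B')\supset B
\end{equation}
are valid. They supply what is missing from the premises of each rule.
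\begin{itemize}
\item For [\textsc{Op}] and [\textsc{App}], $A'$ ensures that the frame
  has a value, and $B'$ holds when $u$ denotes that value. So $C_n$
  implies $B[\op(\tilde m)/u]$, respectively $\EV{m_1}{m_2}{u}{B}$, and
  we adapt the judgement for $M_n$ to this postcondition.
\item For [\textsc{If}], putting $b$ for $m_1$ in \eqref{eq:valid}
  gives $C_1[b/m_1]\supset A_b$ and $(C_1[b/m_1]\wedge B_b)\supset B$.
  So the induction hypothesis for $N_b$ adapts to
  $\J{C_1[b/m_1]}{N_b}{u}{B}$.
\item For [\textsc{Unquote}$^+$], take $E=C_1$,
  $D=\neg\forall x^\square.A_N$ and $C=A_N$. These meet the conditions
  on free variables. The postcondition of the first premise is
  equivalent to $C_1\wedge A'$, and so follows from $C_1$. The
  precondition of the second premise is
  $C_1\wedge(D\supset A_N)\wedge\link(m_1,x)$. It implies $A_N$, because
  $\neg D$ does. Together with $B_N$ it implies $C_1\wedge B'$, and
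  hence $B$. So the induction hypothesis for $N$ adapts to this
  premise.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\tcap\J{A_M}{M}{u}{B_M}$. By Proposition~\ref{prop:desc}, this
pair satisfies (D1)--(D3).

\begin{proof}[Proof of (1)]
Minimal termination is (D1), and soundness follows from (D1) and (D2).
For closure, suppose that $\J{E}{N}{u}{B_M}$ and $E$ hold in $\eta$.
Then $N\eta\conv W$ with $\eta\cdot u{:}W\models B_M$, so
$M\eta\lesssim W\simeq N\eta$ by (D3).
\end{proof}

\begin{proof}[Proof of (2)]
Let $M\simeq N$. By Lemma~\ref{lem:open}, $M\eta$ and $N\eta$ converge
together and to congruent values. By Lemma~\ref{lem:inv}, $M$ and $N$
therefore satisfy the same judgements.

Conversely, suppose that they do. Then $\models\J{A_M}{N}{u}{B_M}$. If
$\eta\models A_M$, closure gives $M\eta\lesssim N\eta$. Otherwise
$M\eta$ diverges, and again $M\eta\lesssim N\eta$. Hence $M\lesssim N$
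by Lemma~\ref{lem:open}, and $N\lesssim M$ by symmetry.
\end{proof}

\begin{proof}[Proof of (3)]
By Proposition~\ref{prop:der} and [\textsc{Conseq-Kl}], it suffices to
show that $A\supset(A_M\wedge(B_M\supset B))$ is valid. Let
$\eta\cdot u{:}W\models A$, so that $\eta\models A$. By assumption,
$M\eta\conv V$ with $\eta\cdot u{:}V\models B$. Thus $A_M$ holds by
(D1). If also $\eta\cdot u{:}W\models B_M$, then
$V\simeq M\eta\lesssim W$ by (D3), and upward closure gives
$\eta\cdot u{:}W\models B$.
\end{proof}

\section{Conclusion}\label{sec:concl}

\noindent We have proved the three completeness properties from the
definitions, using one lemma about replacing closed programs and one
about sequencing. The proof does not use the soundness theorem for the
logic, and it needs no structural rule other than
[\textsc{Conseq-Kl}]. Meta-programming enters mainly through the cases
for quasi-quotes and for the unquote frame. The difficulty in the
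latter, that quoted code may diverge, is resolved by the fact that a
divergent program lies below every other.

The closest earlier work is~\cite{BT} itself, together
with~\cite{HBY}, where TCAPs and descriptive completeness originate.
Our deduction of parts (2) and (3) from the properties of TCAPs is the
one in~\cite{BT}, as is the instance of [\textsc{Unquote}$^+$] in
Proposition~\ref{prop:der}, up to the choice of $E$. Condition (D3) is
the condition called \emph{closure-2} there, with its hypothesis on
the precondition removed.

Isolating the order of evaluation in a single rule is a familiar idea.
Chargu\'eraud~\cite{Char}, for example, normalises programs by naming
intermediate results with $\mathtt{let}$ before computing his
characteristic formulae, which are formulae of higher-order logic.
What we add is the factorisation \eqref{eq:seq}. It shows that the
pairs of~\cite{BT} already have this structure, so that neither the
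programs nor the formulae have to be changed.

The method of Lemma~\ref{lem:repl}, computing uniformly with holes, is
standard. It appears in Milner's context lemma~\cite{Mil}, and is
developed for call-by-value by Mason, Smith and Talcott~\cite{MST}.
Part (2) of the lemma is a pointwise form of Park's fixed-point
induction~\cite{Park}. It replaces the argument by finite unwindings,
as in~\cite{Pitts}, that is used in~\cite{BT}. Lemma~\ref{lem:open} is
also of a standard kind. Yin, Murawski and Ong~\cite{YMO} prove a
closed-instances theorem, likewise mixing substitution of values and of
arbitrary programs, for a staged language with open code and
references.

\end{document}
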